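\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\medskip}

\title{On the minimum number of edges in $k$-critical hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is $k$-critical if $k$ colours are needed to colour its vertices with no monochromatic edge, while $k-1$ colours suffice for each of its proper subhypergraphs. Let $\alpha(r,k)$ be the lower limit of the number of edges per vertex in large $k$-critical $r$-uniform hypergraphs. For $r\geq 3$, known constructions give $\alpha(r,k)\leq k-2$, and Kostochka and Stiebitz proved in 2000 that $\alpha(r,k)\geq k-O(k^{2/3})$. Our main result closes this gap up to an absolute constant: every $k$-critical hypergraph with $n$ vertices and no edge of size $2$ has more than $(k-12)n$ edges. We also prove that there are at least $(1-\frac1r)(k-2)n$ edges when all edges have size at least $r$. It follows that $\alpha(r,k)\to k-2$ as $r\to\infty$ for every $k\geq 3$, and that $k-\alpha(r,k)$ has a finite limit as $k\to\infty$ for every $r\geq 3$.
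\end{abstract}

\section{Introduction}

Let $H$ be a finite hypergraph whose edges have size at least $2$. We write $n(H)$ and $m(H)$ for its numbers of vertices and edges. It is {\bf $r$-uniform} if all its edges have size $r$. A colouring of its vertices is {\bf proper} if no edge is monochromatic, and the {\bf chromatic number} $\chi(H)$ is the least number of colours in a proper colouring. We say that $H$ is {\bf $k$-critical} if $\chi(H)=k$ and the chromatic number drops whenever a vertex or an edge is deleted.

How few edges can a $k$-critical hypergraph have? For $r\geq 2$ and $k\geq 3$, set
\[
\alpha(r,k)=\liminf_{n(H)\to\infty}\frac{m(H)}{n(H)},
\]
where $H$ ranges over the $k$-critical $r$-uniform hypergraphs. For graphs, Kostochka and Yancey~\cite{KY} proved that $\alpha(2,k)=\frac k2-\frac1{k-1}$ for all $k\geq 4$.

Much less is known for $r\geq 3$, although critical hypergraphs have been studied since the 1970s; see Toft~\cite{Toft} and the survey~\cite{Kos}. Seymour~\cite{Sey} and Woodall~\cite{Woo} showed that a $3$-critical hypergraph has at least as many edges as vertices. This is best possible~\cite{Bur}, so $\alpha(r,3)=1$. The inequality $m(H)\geq n(H)$ remains true for larger $k$. Moreover, every vertex of a $k$-critical hypergraph lies in at least $k-1$ edges. Hence
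\begin{equation}\label{eq:trivial}
\alpha(r,k)\geq\max\Big\{1,\frac{k-1}{r}\Big\}.
\end{equation}
The Gallai-type bounds of~\cite{KS03} improve the second term slightly. In the other direction, the constructions of Abbott and Hare~\cite{AH} and of Abbott, Hare and Zhou~\cite{AHZ} give $\alpha(r,k)\leq k-2$.

To our knowledge, the best lower bound for large $k$ is the following.

\begin{theorem}[Kostochka and Stiebitz~\cite{KS00}]\label{thm:KS}
Every $k$-critical hypergraph $H$ with no edge of size $2$ satisfies $m(H)\geq\big(k-1-3(k-1)^{2/3}\big)\,n(H)$.
\end{theorem}

This leaves two questions. The first is the true order of $k-\alpha(r,k)$, which lies between a constant and $k^{2/3}$. The second is what happens for fixed $k$ and large $r$. For $k\leq 28$ Theorem~\ref{thm:KS} is empty, and \eqref{eq:trivial} then places $\alpha(r,k)$ only between $1$ and $k-2$.

\subsection*{Our results}

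We answer both questions. Our main theorem shows that the error term in Theorem~\ref{thm:KS} can be replaced by a constant.

\begin{theorem}\label{thm:main}
If $H$ is a $k$-critical hypergraph with no edge of size $2$, then
\[
m(H)>(k-12)\,n(H).
\]
\end{theorem}

Our second bound is stronger when $k$ is small or the edges are large. It improves on \eqref{eq:trivial} for all $r\geq 3$ and $k\geq 4$.

\begin{theorem}\label{thm:large}
If $H$ is a $k$-critical hypergraph whose edges all have size at least $r$, then
\[
m(H)\geq\Big(1-\frac1r\Big)(k-2)\,n(H).
\]
\end{theorem}

In Section~\ref{sec:knobs} we reprove the bound $\alpha(r,k)\leq k-2$ and show that $k-\alpha(r,k)$ is non-decreasing in $k$. Together with the two theorems, this gives the following.

\begin{corollary}\label{cor:alpha}
For all $r\geq 3$ and $k\geq 3$,
\[
k-2-\min\Big\{10,\frac{k-2}{r}\Big\}\;\leq\;\alpha(r,k)\;\leq\;k-2 .
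\]
In particular, $\lim_{r\to\infty}\alpha(r,k)=k-2$ for every $k\geq 3$. Moreover, for every $r\geq 3$ there is a constant $c_r\in[2,12]$ such that $\alpha(r,k)=k-c_r+o(1)$ as $k\to\infty$.
\end{corollary}

We do not determine $\alpha(r,k)$ exactly for any single pair with $r\geq 3$ and $k\geq 4$.

Our approach shares its use of a potential with the work of Aboulker, Bellitto, Havet and Rambaud~\cite{ABHR} on dicritical oriented graphs, which builds on the potential method of~\cite{KY}. To bound the number of arcs in a digraph without digons, they allow digons and make the potential pay extra for them. They colour a set of small potential, study what this imposes on the other vertices, and conclude by discharging and colouring. Their sparse examples come from gadgets, called knobs, which imitate digons.

A dicolouring is a proper colouring of the hypergraph of directed cycles, and digons are the edges of size $2$ of this hypergraph. Our potential likewise pays extra for edges of size $2$. Call an edge {\bf small} if it has size $2$ and {\bf large} otherwise, and let $d_2(v)$ be the number of small edges containing $v$.

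\begin{definition}
Given $k$, the {\bf potential} of a set $R\subseteq V(H)$ is
\[
\rho_H(R)=\sum_{v\in R}\big(k-12-d_2(v)\big)-\big|\{e\in E(H): e\text{ is large and }e\subseteq R\}\big| .
\]
We set $\rho(H)=\rho_H(V(H))$.
\end{definition}

In $\rho(H)$, a large edge costs $1$ and a small edge costs $2$. Theorem~\ref{thm:main} is thus a special case of the next statement.

\begin{theorem}\label{thm:potential}
Every $k$-critical hypergraph $H$ satisfies $\rho(H)<0$.
\end{theorem}

Once a set of minimum potential has been coloured, we are left with a list colouring problem. An {\bf orientation} of $H$ selects a vertex, called the {\bf head}, in each large edge. Let $d^+(v)$ be the number of large edges with head $v$.

\begin{theorem}\label{thm:list}
Let $H$ be a hypergraph with an orientation, and let each vertex $v$ have a list $L(v)$ of at least $d^+(v)+d_2(v)+11$ colours. Then $H$ has a proper colouring in which every vertex receives a colour from its list.
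\end{theorem}

Consequently, if $H$ has no small edge and every set $X$ of vertices contains at most $d|X|$ edges, where $d$ is an integer, then $H$ is $(d+11)$-choosable. Cherkashin and Gordeev~\cite{CG} obtained the bound $d+1$ under the extra assumption that $H$ is $2$-colourable. For graphs the corresponding statement is false, as $K_{2d+1}$ shows.

Two further tools come from elsewhere. Our discharging rule splits each edge among its vertices in proportion to vertex weights. Such weights go back to Zermelo~\cite{Zer} and to Bradley and Terry~\cite{BT}, whose model also appears in the recent proof of the mad conjecture by Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP}. The final colouring uses the counting method of Rosenfeld~\cite{Ros}, as developed by Wanless and Wood~\cite{WW}. The main new step is to colour the vertices level by level, in order of weight, while limiting the number of colours that each level may forbid at each later vertex.

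Section~\ref{sec:tools} contains the lemmas common to both lower bounds, and Section~\ref{sec:knobs} the constructions. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}. After a numerical estimate in Section~\ref{sec:num}, we prove Theorems~\ref{thm:potential} and~\ref{thm:list} in Section~\ref{sec:proof}.

\section{Notations}

We write $[q]=\{1,\dots,q\}$. For $X\subseteq V(H)$, the hypergraph $H[X]$ has vertex set $X$ and consists of the edges of $H$ contained in $X$. If $b$ is a real function on a set $U$ and $X\subseteq U$, then $b(X)=\sum_{v\in X}b(v)$.

A {\bf family} on $U$ is a finite indexed collection of non-empty subsets of $U$, with repetitions allowed. It is {\bf $b$-sparse} if every $X\subseteq U$ contains at most $b(X)$ of its members. Taking for $X$ a single vertex shows that $b$ is then non-negative.

A {\bf weighting} of $U$ is a function $p$ from $U$ to the positive reals. For $v\in e\subseteq U$, the {\bf share} of $v$ in $e$ is
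\[
x(v,e)=\frac{p(v)}{p(e)}.
\]
The shares in a given set $e$ sum to $1$. The {\bf load} of $v$ in a family is the sum of its shares in the members that contain it.

\section{Properties of sparse families}\label{sec:tools}

We use Hall's theorem in the following standard form.

\begin{lemma}\label{lem:hall}
Let $b$ be integer-valued. In a $b$-sparse family, one can choose a head in each member so that every vertex $v$ is the head of at most $b(v)$ members.
\end{lemma}

The next lemma explains why we colour a set of minimum potential first: what remains of the other edges is sparse.

\begin{lemma}\label{lem:low}
Let $F$ be a family on a non-empty finite set $V$, and let $b:V\to\mathbb R$ satisfy $b(V)\geq|F|$. There is a set $R\subsetneq V$ such that the family $(e\setminus R: e\in F,\ e\not\subseteq R)$ on $V\setminus R$ is $b$-sparse.
\end{lemma}

\begin{proof}
For $Y\subseteq V$, let $\rho(Y)$ be $b(Y)$ minus the number of members of $F$ contained in $Y$. As $\rho(V)\geq 0=\rho(\emptyset)$, the minimum of $\rho$ is attained at some set $R\neq V$. Let $X\subseteq V\setminus R$. The inequality $\rho(R\cup X)\geq\rho(R)$ says that at most $b(X)$ members are contained in $R\cup X$ but not in $R$.
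\end{proof}

The last lemma of this section provides our discharging rule.

\begin{lemma}\label{lem:weights}
Let $F$ be a $b$-sparse family on a finite set $U$, and let $\eta>0$. There is a weighting of $U$ in which every vertex $v$ has load at most $b(v)+\eta$.
\end{lemma}

\begin{proof}
For $h\in(-\infty,0]^U$, set
\[
\Phi(h)=\sum_{e\in F}\log\Big(\sum_{v\in e}\exp h(v)\Big)-\sum_{v\in U}\big(b(v)+\eta\big)h(v).
\]
For $t>0$, let $X_t=\{v:h(v)\leq -t\}$. Since $F$ is $b$-sparse,
\[
-\sum_{e\in F}\max_{v\in e}h(v)=\int_0^\infty\big|\{e\in F:e\subseteq X_t\}\big|\,dt\leq\int_0^\infty b(X_t)\,dt=-\sum_{v\in U}b(v)h(v).
\]
The logarithm associated with $e$ is at least $\max_{v\in e}h(v)$. Therefore $\Phi(h)\geq\eta\sum_v|h(v)|$, and the continuous function $\Phi$ attains its minimum at some point $h$.

Every coordinate of $h$ can be decreased without leaving the domain, so every partial derivative of $\Phi$ at $h$ is non-positive. Put $p(v)=\exp h(v)$. The partial derivative with respect to $h(v)$ equals the load of $v$ minus $b(v)+\eta$.
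\end{proof}

\section{Critical hypergraphs with few edges}\label{sec:knobs}

This section proves the upper bounds used in Corollary~\ref{cor:alpha}. Constructions of this density are due to the authors of~\cite{AH,AHZ}, and we claim no priority here.

In a knob of~\cite{ABHR}, each vertex of a digraph forms a directed triangle with a common base. If the base is monochromatic, its colour becomes unavailable on that digraph. We use a similar device, with bases that are forced to be monochromatic.

Fix $r\geq 3$ and $q\geq 2$. A {\bf $q$-system} on a set $U$ has two kinds of edges. A {\bf plain edge} is an $r$-subset of $U$. A {\bf marked edge} is a pair $(f,c)$ with $f\subseteq U$, $1\leq|f|\leq r-1$ and $c\in[q]$. A {\bf solution} is a map $U\to[q]$ such that no plain edge is monochromatic and, for every marked edge $(f,c)$, some vertex of $f$ has a colour other than $c$. The system is {\bf minimal} if every vertex lies in an edge, there is no solution, and deleting any one edge creates a solution.

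\begin{lemma}\label{lem:knob}
There is a constant $K=K(r,q)$ with the following property. For every minimal $q$-system with $N$ vertices and $M$ edges, there is a $(q+1)$-critical $r$-uniform hypergraph with at least $N$ vertices and at most $M+K$ edges.
\end{lemma}

\begin{proof}
Take disjoint sets $Z_1,\dots,Z_q$ of new vertices, each of size $q(r-2)+1$. The edges of the {\bf core} are the $r$-subsets of $Z_1\cup\dots\cup Z_q$ that are not contained in a single $Z_i$. Let $K$ be their number.

Giving colour $i$ to $Z_i$ is a proper colouring of the core. Conversely, in a proper $q$-colouring of the core, some colour $c_i$ appears at least $r-1$ times on $Z_i$, and so it appears on no other $Z_j$. Thus $c_1,\dots,c_q$ are distinct, and all of $Z_i$ has colour $c_i$.

Add to the core all plain edges of the system. For each marked edge $(f,c)$, add one edge made of $f$ and $r-|f|$ vertices of $Z_c$. Up to a permutation of the colours, the proper $q$-colourings of the resulting hypergraph correspond to the solutions of the system. So this hypergraph is not $q$-colourable, but it becomes $q$-colourable when any of the $M$ added edges is deleted. A minimal subhypergraph that is not $q$-colourable is $(q+1)$-critical. It contains all $M$ added edges, and hence all $N$ vertices of the system.
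\end{proof}

\begin{proposition}\label{prop:upper}
Let $r\geq 3$.
\begin{itemize}
\item[(i)] $\alpha(r,3)\leq 1$.
\item[(ii)] $\alpha(r,k+1)\leq\alpha(r,k)+1$ for all $k\geq 3$.
\item[(iii)] $\alpha(3,k)\leq k-\frac{13}{6}$ for all $k\geq 5$.
\end{itemize}
\end{proposition}

\begin{proof}
In each case we apply Lemma~\ref{lem:knob} to arbitrarily large minimal systems.

(i) Let $q=2$. Set $c_i=1$ for odd $i$ and $c_i=2$ for even $i$. On the vertices $v_1,\dots,v_N$, take the $N+1$ marked edges $(\{v_1\},2)$, $(\{v_N\},c_N)$ and $(\{v_i,v_{i+1}\},c_i)$ for $1\leq i<N$. A solution would give colour $c_i$ to $v_i$ for $i=1,\dots,N$ in turn, violating $(\{v_N\},c_N)$.

For $0\leq a\leq N$, give colour $c_i$ to $v_i$ if $i\leq a$ and colour $3-c_i$ otherwise. Exactly one edge is violated, and every edge arises in this way. So the system is minimal.

(ii) Let $H$ be $k$-critical and $r$-uniform, and let $q=k$. Take the edges of $H$ as plain edges, and add $(\{v\},k)$ for every vertex $v$. There is no solution, since $\chi(H)=k$. Deleting a plain edge creates one by criticality. If $(\{v\},k)$ is deleted, we colour $v$ with $k$ and the other vertices properly with colours in $[k-1]$. So this system, which has $m(H)+n(H)$ edges, is minimal.

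(iii) By (ii), it suffices to treat $k=5$, so let $q=4$. We use the well-known fact that the Fano plane is $3$-critical. Take Fano planes $F_1,\dots,F_t$ such that consecutive planes share one vertex and the other pairs are disjoint. Their lines are the plain edges. The {\bf palette} of $F_i$ is $\{1,2\}$ if $i$ is odd and $\{3,4\}$ if $i$ is even. For every vertex $v$ that lies in only one plane, add $(\{v\},c)$ for both colours $c$ outside the palette of that plane. There are $6t+1$ vertices and $7t+2(5t+2)=17t+4$ edges.

In a solution, each plane has a vertex coloured outside its palette. For $i=1,\dots,t-1$ in turn, this vertex of $F_i$ must be the one shared with $F_{i+1}$. No such vertex is then left for $F_t$. Hence there is no solution.

If a line of $F_i$ is deleted, colour $F_i$ from its palette. If $(\{v\},c)$ is deleted and $v\in F_i$, colour $v$ with $c$ and the rest of $F_i$ from its palette. In both cases, continue along the chain, moving away from $F_i$. Each new plane has one coloured vertex, whose colour is outside its palette, and its other six vertices can be coloured from its palette. So the system is minimal, and $\alpha(3,5)\leq\frac{17}{6}$.
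\end{proof}

Items (i) and (ii) show that $k-\alpha(r,k)$ is at least $2$ and is non-decreasing in $k$. Corollary~\ref{cor:alpha} therefore follows from Theorems~\ref{thm:main} and~\ref{thm:large}.

\section{Improved lower bound for large edges}\label{sec:large}

In a greedy colouring, any vertex of an edge except the first can make sure that this edge is not monochromatic. If the vertices are taken in order of weight, then the first one has the smallest share, and little is lost.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that the constant $b=m(H)/n(H)$ is less than $(1-\frac1r)(k-2)$. Choose $\eta>0$ with $\frac{r}{r-1}(b+\eta)\leq k-2$.

Apply Lemma~\ref{lem:low} to $E(H)$ and $b$. Let $R$ be the resulting set, and let $U=V(H)\setminus R$. By Lemma~\ref{lem:weights}, there is a weighting of $U$ for which every load in the family $(e\setminus R: e\not\subseteq R)$ is at most $b+\eta$. Order $U$ by non-decreasing weight.

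For each edge $e\not\subseteq R$, we define a set $S_e\subseteq U$.
\begin{itemize}
\item If $e$ meets $R$, then $S_e=e\setminus R$.
\item Otherwise, $S_e$ is $e$ without its first vertex. The share of that vertex is at most $1/r$.
\end{itemize}
In both cases, $\sum_{v\in S_e}x(v,e\setminus R)\geq 1-\frac1r$. So for every $X\subseteq U$, the number of edges $e$ with $S_e\subseteq X$ is at most
\[
\frac{r}{r-1}(b+\eta)|X|\leq(k-2)|X|.
\]
By Lemma~\ref{lem:hall}, we can choose a head in each $S_e$ so that no vertex is chosen more than $k-2$ times.

Since $H$ is critical and $R\neq V(H)$, the hypergraph $H[R]$ has a proper $(k-1)$-colouring. Now colour the vertices of $U$ in order. When we reach $v$, each edge with head $v$ already has a coloured vertex. Choose one such vertex in each of these edges, and give $v$ a colour different from the at most $k-2$ colours of the chosen vertices. This yields a proper $(k-1)$-colouring of $H$, a contradiction.
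\end{proof}

\section{A binomial estimate}\label{sec:num}

The following numbers will measure how far a vertex may exceed its share on the edges whose next highest vertex is $\delta$ levels below it. Set
\[
\gamma_1=\gamma_2=1,\qquad \gamma_\delta=\frac{\lceil\delta/2\rceil}{2^{\delta-2}+1}\quad\text{for }\delta\geq 3 .
\]

\begin{lemma}\label{lem:num}
\begin{itemize}
\item[(i)] $\sum_{\delta\geq 1}\gamma_\delta<\frac{39}{10}$.
\item[(ii)] Let $\delta$ and $\mu$ be positive integers, and let $y=2^{\delta-2}$. Let $z>\frac{\mu y}{y+1}$ be a real number, and let $s=\lfloor z+\gamma_\delta\rfloor$. Then
\[
\binom{\mu-1}{s}\,7^{-s}\leq\frac{1}{2^{\delta+1}+3}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\gamma_3=\frac23$, $\gamma_4=\frac25$ and $\gamma_{2t-1}+\gamma_{2t}<12t\cdot4^{-t}$ for $t\geq 3$. As $\sum_{t\geq 3}t\,4^{-t}=\frac5{72}$, the sum is less than $2+\frac23+\frac25+\frac56=\frac{39}{10}$.

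(ii) We may assume $\mu\geq s+1$, since otherwise the binomial coefficient is zero.

\smallskip
\noindent{\bf Case 1:} $\delta=1$.

Here $s>z>\mu/3$, so $\mu\leq 3s-1$. Let $a_s=\binom{3s-2}{s}$. Then $a_1=1$, and for all $s\geq 1$,
\[
\frac{a_{s+1}}{a_s}=\frac{3(9s^2-1)}{2(2s^2+s-1)}\leq\frac{27}{4}<7 .
\]
Hence $\binom{\mu-1}{s}7^{-s}\leq a_s7^{-s}\leq\frac17$.

\smallskip
\noindent{\bf Case 2:} $\delta=2$.

Here $s>z>\mu/2$, so $s+1\leq\mu\leq 2s-1$. In particular $s\geq 2$, and
\[
\binom{\mu-1}{s}7^{-s}\leq 4^{s-1}7^{-s}\leq\frac4{49}<\frac1{11}.
\]

\smallskip
\noindent{\bf Case 3:} $\delta\geq 3$.

Let $t=\lceil\delta/2\rceil$, and note that $2\leq t\leq y$. Write $\mu=s+1+g$ with $g\geq 0$. We have $s+1>z+\gamma_\delta>\frac{\mu y+t}{y+1}$, which simplifies to $s+1>gy+t$. Hence $s-t\geq gy$.

We claim that $\binom{s+g}{s}\leq 7^{s-t}$. This is clear if $g=0$. If $g\geq 1$, then $t\leq y\leq s-t$ and $g\leq\frac{s-t}{2}$. Thus $s+g\leq\frac52(s-t)$, and $\binom{s+g}{s}\leq 2^{s+g}\leq 7^{s-t}$, as claimed.

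It follows that $\binom{\mu-1}{s}7^{-s}\leq 7^{-t}$. Finally, $7^t\geq 2\cdot4^t+3\geq 2^{\delta+1}+3$, because $t\geq 2$.
\end{proof}

\section{Proof of Theorems~\ref{thm:potential} and~\ref{thm:list}}\label{sec:proof}

\subsection{From the potential to lists}

We first deduce Theorem~\ref{thm:potential} from Theorem~\ref{thm:list}. As in the proof of Tarsi's lemma~\cite{AL}, an edge that already has a coloured vertex costs a single colour at a single other vertex.

Suppose that $H$ is $k$-critical and $\rho(H)\geq 0$. Let $b(v)=k-12-d_2(v)$. Apply Lemma~\ref{lem:low} to $b$ and the family of large edges, and let $R$ be the resulting set. Put $U=V(H)\setminus R$. By Lemma~\ref{lem:hall}, each large edge not contained in $R$ can be given a head in $U$ so that every $v\in U$ is the head of at most $b(v)$ of them. We also declare the head of a small edge between $R$ and $U$ to be its vertex in $U$.

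By criticality, $H[R]$ has a proper colouring with colours in $[k-1]$. Start with the list $[k-1]$ at each vertex of $U$. For each edge $e$ that meets both $R$ and $U$, pick a vertex of $e\cap R$ and remove its colour from the list of the head of $e$. Let $L$ be the resulting list assignment.

Let $H'=H[U]$, with the heads chosen above, and let $v\in U$. At most $b(v)-d^+_{H'}(v)$ colours are removed at $v$ because of large edges, and at most $d_2(v)-d_{2,H'}(v)$ because of small edges. Since $b(v)+d_2(v)=k-12$, we get
\[
|L(v)|\geq d^+_{H'}(v)+d_{2,H'}(v)+11 .
\]
By Theorem~\ref{thm:list}, $H'$ has a proper colouring from these lists. No edge meeting both $R$ and $U$ is then monochromatic. So $H$ is $(k-1)$-colourable, a contradiction.

\subsection{Discharging}

We now prove Theorem~\ref{thm:list}. Let $H$ and $L$ be as in its statement.

Replace each large edge by three of its vertices, one of which is its head. We call these sets {\bf triples} and keep them with their multiplicities. It is enough to find a colouring from the lists in which no triple and no small edge is monochromatic.

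Every triple contains its head, so the family of triples is $d^+$-sparse. Give each triple a charge of $1$, and let it send to each of its vertices its share. By Lemma~\ref{lem:weights}, we can choose the weighting $p$ so that every vertex $v$ satisfies
\begin{equation}\label{eq:load}
\sum_{e\ni v}x(v,e)\leq d^+(v)+\frac1{10},
\end{equation}
where the sum is over triples.

For $j\in\mathbb Z$, the {\bf level} $V_j$ is the set of vertices $v$ with $2^j\leq p(v)<2^{j+1}$. Let $V_{<j}$ be the union of the levels below $V_j$.

For $u\in V_i$ and $j<i$, let $E(u,j)$ be the family of triples $e$ containing $u$ such that $e\setminus\{u\}$ is contained in $V_{<j}\cup V_j$ and meets $V_j$. We call $e\setminus\{u\}$ the {\bf base} of $e$. A triple lies in at most one family $E(u,j)$. It lies in none exactly when its highest level contains at least two of its vertices. Set
\[
z(u,j)=\sum_{e\in E(u,j)}x(u,e)\qquad\text{and}\qquad s(u,j)=\big\lfloor z(u,j)+\gamma_{i-j}\big\rfloor .
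\]
The integer $s(u,j)$ is the number of colours that we shall allow $E(u,j)$ to forbid at $u$.

\begin{claim}\label{claim:shares}
Let $e$ be a triple, and let $v\in e\cap V_j$.
\begin{itemize}
\item[(i)] If $e\subseteq V_{<j}\cup V_j$, then $x(v,e)>\frac15$.
\item[(ii)] If $e\in E(u,j)$, $\mu=|E(u,j)|$ and $s=s(u,j)$, then $x(v,e)\geq\binom{\mu-1}{s}7^{-s}$.
\end{itemize}
\end{claim}

\begin{proofclaim}
In (i), the other two vertices of $e$ each have weight less than $2p(v)$.

For (ii), let $u\in V_{j+\delta}$ and $y=2^{\delta-2}$. In every triple of $E(u,j)$, each vertex of the base has weight less than $2^{1-\delta}p(u)$. So the share of $u$ in that triple is greater than $\frac{y}{y+1}$, and $z(u,j)>\frac{\mu y}{y+1}$.

Moreover, $p(u)<2^{\delta+1}p(v)$, and the third vertex of $e$ has weight less than $2p(v)$. Hence $x(v,e)>\frac1{2^{\delta+1}+3}$, and Lemma~\ref{lem:num}~(ii) applies.
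\end{proofclaim}

\subsection{Colouring}

Consider a colouring of a set $W$ of vertices from their lists. A triple of $E(u,j)$ {\bf blocks} the colour $c$ if its base is contained in $W$ and both vertices of the base have colour $c$. The colouring is {\bf good} if
\begin{itemize}
\item[(G1)] no triple or small edge contained in $W$ is monochromatic, and
\item[(G2)] for every pair $(u,j)$, the triples of $E(u,j)$ block at most $s(u,j)$ distinct colours.
\end{itemize}
Condition (G2) is imposed whether or not $u$ belongs to $W$. The empty colouring is good, and every restriction of a good colouring is good.

Only finitely many levels are non-empty. It therefore suffices to show that every good colouring of $V_{<j}$ extends to a good colouring of $V_{<j}\cup V_j$.

Fix $j$ and a good colouring $\sigma$ of $V_{<j}$. For $S\subseteq V_j$, let $N(S)$ be the number of good colourings of $V_{<j}\cup S$ that extend $\sigma$. Thus $N(\emptyset)=1$.

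\begin{claim}\label{claim:count}
For all $S\subseteq V_j$ and $v\in S$, we have $N(S)\geq 7\,N(S\setminus\{v\})$.
\end{claim}

\begin{proofclaim}
We use induction on $|S|$. Let $S'=S\setminus\{v\}$ and $N=N(S')$. Repeated use of the induction hypothesis gives
\begin{equation}\label{eq:ind}
N(S'\setminus T)\leq 7^{-|T|}N\qquad\text{for every }T\subseteq S'.
\end{equation}

A {\bf candidate} is one of the $N$ good colourings of $V_{<j}\cup S'$ extending $\sigma$, together with a colour from $L(v)$ for $v$. There are $|L(v)|N$ candidates. A candidate that is not good falls in at least one of the following four cases. The first three cover the failures of (G1), and the last covers the failures of (G2).

\smallskip
\noindent{\bf Case 1:} A small edge containing $v$ is monochromatic.

Each such edge determines the colour of $v$ from the other colours. So this case contains at most $d_2(v)N$ candidates.

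\smallskip
\noindent{\bf Case 2:} A triple made of $v$ and two vertices of $V_{<j}$ is monochromatic.

This triple lies in $E(v,j')$ for some $j'<j$, and it blocks the colour of $v$ under $\sigma$. Since $\sigma$ satisfies (G2), at most $\sum_{j'<j}s(v,j')$ colours are blocked in this way. By Lemma~\ref{lem:num}~(i), the number of candidates in this case is at most
\[
\Big(\frac{39}{10}+\sum_{j'<j}\ \sum_{e\in E(v,j')}x(v,e)\Big)N .
\]

\smallskip
\noindent{\bf Case 3:} A triple $e\subseteq V_{<j}\cup S$ containing $v$ and some $w\in S'$ is monochromatic.

Fix $e$, and fix one such vertex $w$. Both $v$ and $w$ have the colour of the third vertex of $e$. So the candidate is determined by its restriction to $V_{<j}\cup(S'\setminus\{w\})$, which is good. By \eqref{eq:ind} and Claim~\ref{claim:shares}~(i), the triple $e$ accounts for at most $N/7\leq x(v,e)N$ candidates.

\smallskip
\noindent{\bf Case 4:} Condition (G2) fails.

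It can only fail for a pair $(u,j)$, since $v\in V_j$ and all coloured vertices lie in $V_{<j}\cup V_j$. Let $s=s(u,j)$ and $\mu=|E(u,j)|$. Some $s+1$ triples of $E(u,j)$ block distinct colours. In particular, their bases are pairwise disjoint. One of them, say $e$, contains $v$ in its base, because the candidate is good once $v$ is uncoloured.

Fix $e$. This determines $u$, and there are at most $\binom{\mu-1}{s}$ choices for the other $s$ triples. Fix such a choice. Each of these $s$ bases meets $V_j$; select a vertex of $V_j$ in each, and let $T\subseteq S'$ be the set of the $s$ selected vertices.

Every vertex of $T\cup\{v\}$ has the same colour as the other vertex of its base. That other vertex is not in $T\cup\{v\}$, as the bases are disjoint. So the candidate is determined by its restriction to $V_{<j}\cup(S'\setminus T)$, which is good. By \eqref{eq:ind} and Claim~\ref{claim:shares}~(ii), the triple $e$ accounts for at most
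\[
\binom{\mu-1}{s}7^{-s}N\leq x(v,e)N
\]
candidates.

\smallskip
Each triple containing $v$ is charged in at most one of Cases 2, 3 and 4. Indeed, $v$ is alone in the highest level of the triple in Case~2, is in that level but not alone in Case~3, and is below that level in Case~4. By \eqref{eq:load}, the number of candidates that are not good is therefore at most
\[
\Big(d_2(v)+\frac{39}{10}+\sum_{e\ni v}x(v,e)\Big)N\leq\big(d_2(v)+d^+(v)+4\big)N .
\]
As $|L(v)|\geq d_2(v)+d^+(v)+11$, at least $7N$ candidates are good.
\end{proofclaim}

Claim~\ref{claim:count} gives $N(V_j)\geq 7^{|V_j|}>0$, so $\sigma$ extends to $V_j$. After treating all levels in increasing order, we obtain a good colouring of $V(H)$, which is proper by (G1). Theorem~\ref{thm:list} follows, and with it Theorems~\ref{thm:potential} and~\ref{thm:main}. \qed

\section{Conclusion and further research}

We have determined $\alpha(r,k)$ to within an additive $10$ for all $r,k\geq 3$, and we have found its limit as $r\to\infty$. The exact values remain open for $k\geq 4$. For $3$-uniform hypergraphs, Theorems~\ref{thm:main} and~\ref{thm:large} and Proposition~\ref{prop:upper} give
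\[
\max\Big\{k-12,\ \frac23(k-2)\Big\}\leq\alpha(3,k)\leq k-\frac{13}{6}\qquad\text{for all }k\geq 5 .
\]
In particular, the constant $12$ in Theorem~\ref{thm:main} cannot be replaced by a number less than $\frac{13}{6}$. We have not tried to optimise it. Our argument loses $7$ colours at each vertex in the counting and almost $4$ more in the rounding between levels, so reaching the exact value will need a further idea.

\begin{problem}
Is $\alpha(3,k)=k-\frac{13}{6}$ for all $k\geq 5$?
\end{problem}

Corollary~\ref{cor:alpha} treats the limits in $r$ and in $k$ separately. We expect the convergence in $r$ to be uniform in $k$. By Proposition~\ref{prop:upper}~(ii), this is equivalent to the following statement about the constants $c_r$.

\begin{conjecture}
$c_r\to 2$ as $r\to\infty$.
\end{conjecture}

Finally, the same question can be asked for Theorem~\ref{thm:list}. The Fano plane has an orientation with $d^+(v)=1$ at every vertex and is not $2$-colourable, so the constant $11$ cannot be replaced by $1$.

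\begin{problem}
Does Theorem~\ref{thm:list} hold with $2$ in place of $11$?
\end{problem}

\end{document}
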